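\documentclass[conference,10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}
\title{On a Simple Proof of the Cubic Bound for Scalar Hegselmann-Krause Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the scalar Hegselmann-Krause dynamics with $n$ agents terminates within $n^3-n^2$ steps. This implies the bound $3n^3+n$ of Mohajer and Touri. The proof rests on one inequality for an average of averages. It needs no case analysis, no count of merges or splits, and no preservation of the order of the agents.
\end{abstract}

\section{Introduction}\label{sec:intro}
A basic question about any model of opinion formation is how long the opinions take to settle. In the Hegselmann-Krause model \cite{HK}, each of $n$ agents repeatedly adopts the mean of the opinions close to its own. The same rule serves as a rendezvous protocol for robots with limited sensing range, where the settling time is the running time of the protocol \cite{MBCF}.

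For scalar opinions, the termination time was bounded by $O(n^5)$ in \cite{MBCF} and by $O(n^4)$ in \cite{TN}. Mohajer and Touri \cite{MT} proved the bound $3n^3+n$, and Bhattacharyya, Braverman, Chazelle and Nguyen \cite{BBCN} obtained $O(n^3)$ at the same time. Some initial profiles require $\Omega(n^2)$ steps \cite{WH}.

Both cubic proofs follow the leftmost agents forward in time. In \cite{MT} this is done with a function that can increase when agents merge, and that is restarted whenever the leftmost agents break away. The shorter proof in \cite{BBCN}, the simplest earlier one we know, shows that within two steps the leftmost unfrozen agent merges with another, or freezes, or advances by $\epsilon/(2n^2)$, where $\epsilon$ is the confidence radius. Counting these events gives $4n^3+2n$. Proskurnikov and Tempo \cite[Lemma~11]{PT} state such an estimate for connected components: within two steps a component collapses, or splits, or shrinks by $\epsilon/n^2$. They count the three kinds of events to obtain about $2n^3$.

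We keep the two-step window and the scale $\epsilon/n^2$ from \cite{BBCN}, along with the idea of comparing two neighborhoods, and we measure progress by the diameter of a component as in \cite{PT}. What we change is the direction of the argument. A forward proof selects two agents at time $t$, and must then allow for their having merged or separated by time $t+1$. This is the source of the cases. We start instead from an \emph{arbitrary} agent that disagrees with a neighbor at time $t+1$, and look back. The two must have averaged different sets of agents, so together they saw two opinions more than $\epsilon$ apart. Both of these enter the agent's next opinion with weight at least $1/n^2$, which keeps it away from both ends of the component. There are then no exceptional steps to count.

Section~\ref{sec:problem} describes the model and states the theorem. Section~\ref{sec:lyap} contains the whole proof, which uses no outside result. Section~\ref{sec:conclusion} discusses the limits of the method.

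\section{Problem Statement}\label{sec:problem}
Fix $\epsilon>0$ and let $[n]=\{1,\dots,n\}$. At time $t=0,1,2,\dots$, agent $i\in[n]$ holds an opinion $x_i(t)\in\mathbb{R}$, and its neighbors are the agents in
\[
\cN_i(t)=\{j\in[n]: |x_j(t)-x_i(t)|\leq\epsilon\}.
\]
In particular, $i\in\cN_i(t)$. The profile $\bx(t)=(x_1(t),\dots,x_n(t))$ starts from an arbitrary $\bx(0)\in\mathbb{R}^n$ and is updated by
\begin{align}\label{eq:HK}
x_i(t+1)=\frac{1}{|\cN_i(t)|}\sum_{j\in\cN_i(t)}x_j(t).
\end{align}
The termination time $T$ is the least $t$ such that $\bx(t')=\bx(t)$ for all $t'\geq t$. We do not assume in advance that it is finite.

\begin{theorem}\label{thm:main}
For every $n\geq 1$, $\epsilon>0$ and $\bx(0)\in\mathbb{R}^n$,
\[
T\leq n^3-n^2.
\]
In particular, $T\leq 3n^3+n$.
\end{theorem}

\section{The Lyapunov Function}\label{sec:lyap}
We first divide the agents into groups that do not interact.

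\begin{defi}
A \emph{gap} at time $t$ is an open interval of length greater than $\epsilon$ that contains no opinion $x_i(t)$. Two agents belong to the same \emph{component} at time $t$ if no gap lies between their opinions.
\end{defi}

Thus neighbors belong to the same component, and consecutive distinct opinions in a component differ by at most $\epsilon$.

\begin{defi}
Fix an agent $p$. Let $\cC(t)$ be its component at time $t$, and let $a(t)$ and $b(t)$ be the smallest and largest values of $x_i(t)$ over $i\in\cC(t)$. The Lyapunov function is the diameter
\[
\cL(t)=b(t)-a(t).
\]
\end{defi}

Components can split but never join. This is well known (see, e.g., \cite{BHT}), and we include the proof.

\begin{lemma}\label{lm:nested}
For all $t$, we have $\cC(t+1)\subseteq\cC(t)$ and $\cL(t+1)\leq\cL(t)$.
\end{lemma}
\begin{IEEEproof}
No agent has a neighbor across a gap, so averaging leaves every agent on its own side. Hence a gap that separates an agent from $p$ at time $t$ still does so at time $t+1$, which gives the inclusion. The inequality follows, since every member of $\cC(t)$ moves to a point of $[a(t),b(t)]$.
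\end{IEEEproof}

\subsection{Variation of $\cL(t)$ over Two Steps}

\begin{lemma}\label{lm:drop}
If $\cL(t+1)>0$, then $\cL(t+2)\leq\cL(t)-2\epsilon/n^2$.
\end{lemma}
\begin{IEEEproof}
Take any $i\in\cC(t+1)$. Since $\cL(t+1)>0$, it has a neighbor $j\in\cN_i(t+1)$ with $x_j(t+1)\neq x_i(t+1)$. By \eqref{eq:HK}, this forces $\cN_i(t)\neq\cN_j(t)$, so some agent $k$ lies in exactly one of these two sets. At time $t$, agent $k$ is farther than $\epsilon$ from $i$ or from $j$. As $i$, $j$ and $k$ all lie in $\cN_i(t)\cup\cN_j(t)$, this union contains two agents $\ell$ and $h$ with
\[
x_h(t)-x_\ell(t)>\epsilon.
\]

Applying \eqref{eq:HK} twice gives
\[
x_i(t+2)=\sum_{r\in\cN_i(t+1)}\ \sum_{s\in\cN_r(t)}
\frac{x_s(t)}{|\cN_i(t+1)|\,|\cN_r(t)|}.
\]
Here $r\in\cC(t+1)\subseteq\cC(t)$, and hence $s\in\cC(t)$. So this is a convex combination of points of $[a(t),b(t)]$ with all weights at least $1/n^2$. Both $x_h(t)>a(t)+\epsilon$ and $x_\ell(t)<b(t)-\epsilon$ occur in it, because $r$ takes the values $i$ and $j$. Therefore
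\[
a(t)+\frac{\epsilon}{n^2}<x_i(t+2)<b(t)-\frac{\epsilon}{n^2}.
\]
This holds for every $i\in\cC(t+1)$, and in particular for every $i\in\cC(t+2)$.
\end{IEEEproof}

\subsection{Termination of the Dynamics}
We now prove Theorem~\ref{thm:main}. Let $\tau=n^2(n-1)$, an even integer, and note that $\cL(0)\leq(n-1)\epsilon$. Suppose that $\cL(\tau)>0$. By Lemma~\ref{lm:nested}, $\cL$ is then positive at all earlier times, so Lemma~\ref{lm:drop} applies at every even $t<\tau$ and yields
\[
\cL(\tau)\leq(n-1)\epsilon-\frac{\tau}{2}\cdot\frac{2\epsilon}{n^2}=0,
\]
a contradiction. Hence $\cL(\tau)=0$, so all neighbors of $p$ share its opinion at time $\tau$. Since $p$ was arbitrary, $\bx(\tau)$ is a fixed point of \eqref{eq:HK}, and $T\leq\tau=n^3-n^2$.\hfill$\blacksquare$

\section{Conclusion and Suggestions for Further Studies}\label{sec:conclusion}
The cubic bound follows from a single fact: the diameter of an agent's component loses at least $2\epsilon/n^2$ every two steps for as long as it stays positive. This improves the constant of \cite{MT}, but not the exponent, and it leaves open the range between $\Omega(n^2)$ and $O(n^3)$.

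Lemma~\ref{lm:drop} itself is tight up to a constant factor, as a dumbbell profile of the kind studied in \cite{Kurz,WH} shows. Take $\epsilon=1$ and $n=2m+2$, with one agent at each of $0$ and $1$, and $m$ agents at each of $-1/m$ and $1+1/m$. The leftmost opinion moves to $-1/(m+1)$ and then to $-m/(m+1)^2$, and no split occurs in these two steps. By symmetry, $\cL(0)-\cL(2)<4/m^2$. A subcubic bound along these lines would have to show that such slow progress cannot be sustained.

For vector opinions, the first paragraph of the proof of Lemma~\ref{lm:drop} still produces two opinions more than $\epsilon$ apart. Lemma~\ref{lm:nested} fails, however, because components can join in the plane \cite{BBCN}. It would be interesting to know whether the backward argument can nevertheless recover Martinsson's $O(n^4)$ bound for arbitrary dimension \cite{Mar}.

\end{document}
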